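\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Stable self--similar blow up for equivariant wave maps without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Donninger's theorem that the ground state self--similar blow up of co--rotational wave maps from $(3+1)$ Minkowski space to the three--sphere is stable. A Moutard transformation removes the instability caused by time translation, and the transformed equation obeys a pointwise multiplier inequality that can be checked by hand. This replaces the spectral analysis of the linearized operator. The mode stability hypothesis of the original theorem is not needed. It follows from the argument, together with the bound $\Re\lambda\leq-\frac12$ for all eigenvalues $\lambda\neq1$.
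\end{abstract}

\maketitle

\section{Introduction}

A wave map is a critical point of the Lorentzian analogue of the Dirichlet integral. For co--rotational maps from $(3+1)$ Minkowski space to the three--sphere, the only unknown is the polar angle $\psi(t,r)$ on the target, and it satisfies
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin(2\psi)}{r^2}=0 .
\end{equation}
This equation is energy supercritical. Shatah \cite{Sha} showed that it has a self--similar solution which becomes singular in finite time, and Turok and Spergel \cite{TS} found the formula
$$\psi^T(t,r)=f_0\left(\tfrac{r}{T-t}\right),\qquad f_0(\rho)=2\arctan\rho .$$
The simulations of Bizo\'n, Chmaj and Tabor \cite{BCT} indicate that $\psi^T$ describes generic blow up.

Donninger \cite{Don} proved that $\psi^T$ is nonlinearly stable if it is mode stable, using the linear theory of Donninger, Sch\"orkhuber and Aichelburg \cite{DSA}. Mode stability was then established by Costin, Donninger and Xia \cite{CDX} with the help of computer algebra, and more briefly by Costin, Donninger and Glogi\'c \cite{CDG}, who construct an approximate solution of a recurrence relation. The theory now covers higher dimensions and larger regions of spacetime \cite{Glo,DO}, optimal regularity \cite{DW} and perturbations without symmetry \cite{DM}. A streamlined account is given in \cite{Survey}.

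All proofs known to us, even of the conditional theorem, go through the spectrum of a nonself--adjoint generator. One isolates the unstable spectrum by compactness, relates it to an ODE by Frobenius theory, determines the rank of a Riesz projection, and converts this information into decay by the Gearhart--Pr\"uss theorem or a spectral mapping theorem. The present proof uses none of these steps. Linear decay is obtained by integration by parts in the backward lightcone.

\subsection{The main result}

We consider Eq.~\eqref{eq:main} in the cone
$$\mc C_T:=\{(t,r):0\leq t<T,\ 0\leq r\leq T-t\}$$
and abbreviate $\psi[t]:=(\psi(t,\cdot),\psi_t(t,\cdot))$. The norm of \cite{Don,DSA} is built on the transformation
\begin{equation}\label{eq:hat}
\hat f(r):=rf'(r)+2f(r),\qquad\text{with inverse}\qquad f(r)=\int_0^1s\hat f(sr)\,ds .
\end{equation}
Let $\mc E(R)$ be the Hilbert space of pairs $(f,g)$ that arise by the inversion formula from $\hat f\in H^1(0,R)$ with $\hat f(0)=0$ and $\hat g\in L^2(0,R)$, normed by
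$$\|(f,g)\|_{\mc E(R)}^2:=\int_0^R\left(|\hat f'|^2+|\hat g|^2\right)dr=\int_0^R\left(|rf''+3f'|^2+|rg'+2g|^2\right)dr .$$
It contains all $(f,g)\in C^2[0,R]\times C^1[0,R]$ with $f(0)=0$. As in \cite{Don}, solutions are understood in the sense of Duhamel's formula, see Section \ref{sec:op}.

\begin{theorem}\label{thm:main}
There are constants $\delta_0,C>0$ with the following property. Let $0<\delta\leq\delta_0$ and suppose that $(f,g)\in\mc E(\frac32)$ satisfies
$$\|(f,g)-\psi^1[0]\|_{\mc E(3/2)}\leq\delta .$$
Then there is a $T$ with $|T-1|\leq C\delta$ such that Eq.~\eqref{eq:main} has a unique solution $\psi$ in $\mc C_T$ with $\psi[0]=(f,g)$ on $[0,T]$, and
\begin{equation}\label{eq:result}
\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}\leq C\delta\left(1+\log\tfrac{T}{T-t}\right)^{1/2},\qquad 0\leq t<T .
\end{equation}
\end{theorem}

We compare this with the original statement \cite[Theorem 1.1]{Don}.

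\begin{itemize}
\item Call $\lambda\in\mathbb C$ an \emph{eigenvalue} if the linearization of Eq.~\eqref{eq:main} at $\psi^T$ has a solution $(T-t)^{-\lambda}u(\frac r{T-t})$ with $0\neq u\in C^\infty[0,1]$. \emph{Mode stability} means that $\lambda=1$ is the only eigenvalue with $\Re\lambda\geq0$. It is a hypothesis in \cite{Don}, and we neither assume nor quote it.

\item The bound in \cite{Don} is $C_\varepsilon(T-t)^{-\frac12+|\omega|}$, where $\omega=\max\{-\frac12,s_0\}+\varepsilon<0$, $\varepsilon>0$, and $s_0$ is the supremum of the real parts of the eigenvalues $\lambda\neq1$. Whatever the value of $s_0$, the exponent is at most $-\varepsilon$, so this bound follows from \eqref{eq:result}. For comparison, $\|\psi^T[t]\|_{\mc E(T-t)}$ is a constant multiple of $(T-t)^{-1/2}$.

\item In \cite{Don} the data lie in $C^3\times C^2$ and vanish at $0$, and smallness is measured in the norm
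$$\|(f,g)\|_{\mc E'}^2=\int_0^{3/2}\left(|r\hat f''|^2+|\hat f'|^2+|(r\hat g)'|^2\right)dr .$$
Hardy's inequality $\|\hat g\|_{L^2}\leq2\|(r\hat g)'\|_{L^2}$ gives $\|\cdot\|_{\mc E(3/2)}\leq2\|\cdot\|_{\mc E'}$. Hence Theorem \ref{thm:main} contains the original theorem.

\item The proof also yields $s_0\leq-\frac12$ (Corollary \ref{cor:mode}), a bound that we have not found in the literature. The numerical value is $s_0\approx-0.5425$ \cite{Biz}.
\end{itemize}

\subsection{Outline of the proof}

The linearized equation has the explicit growing solution $\partial_T\psi^T$, the gauge mode. Moutard's transformation \cite{Mou} annihilates this solution and leads to a wave equation with a positive potential. The energy of the new equation decreases, but this falls short of the required decay by one power of $T-t$ in the norm. To gain this power we differentiate once across the lightcone. The main point is to choose the first order operator so that the resulting energy identity has a sign (Lemma \ref{lem:key}). This bounds the potential term of the linearized equation in spacetime, and Duhamel's formula transfers the decay of free waves to the linearized flow. A contraction argument and the intermediate value theorem complete the proof.

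Several ingredients are borrowed. The transformation \eqref{eq:hat}, the way of estimating the nonlinearity and the correction of the data along the gauge mode are from \cite{Don,DSA}. Section \ref{sec:nl} follows the now standard form of that argument, cf.~\cite{DS,Survey}. The transformed potential is the supersymmetric partner potential of \cite{DA,DSA}, which was used in \cite{DSA} to exclude eigenvalues $\lambda\neq1$ with $\Re\lambda\geq\frac12$. Combining a Darboux transformation with a multiplier estimate is a known strategy for solitons \cite{RS,KMM}. Gaining decay from a transversal derivative is the idea behind red--shift commutation \cite{DR}, and multipliers in null similarity coordinates appear in work on naked singularities \cite{Sin}. Kim \cite[Remark 3.3]{Kim} has pointed out that functionals such as \eqref{eq:ell} below can be written explicitly. Our contribution is Lemma \ref{lem:key} and the direct route from it to linear stability.

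\subsection{Notations and conventions}

Functions are real--valued except in Corollary \ref{cor:mode}. Pairs are written $\mb u=(u_1,u_2)$. The constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ are absolute. Besides the formulas of d'Alembert and Duhamel, we use one textbook fact about wave equations: if $p\in C^\infty([0,1)\times\mathbb R^n)$, then $(\partial_t^2-\Delta+p)\phi=0$ has a unique smooth solution on $[0,1)\times\mathbb R^n$ for any smooth Cauchy data.

\section{The linear perturbation theory}

\subsection{Operator formulation}\label{sec:op}

Put $\theta:=T-t$ and $\psi=\psi^T+\varphi$. Then Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:phi}
\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac2{r^2}\varphi=\frac{16\theta^2}{(\theta^2+r^2)^2}\varphi-\frac{N(\varphi,r/\theta)}{r^2},
\end{equation}
where
$$N(x,\rho):=\sin(2f_0(\rho)+2x)-\sin(2f_0(\rho))-2x\cos(2f_0(\rho)).$$
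We work in $\mc H:=\mc E(1)$, with norm $\|\cdot\|$, and set
\begin{equation}\label{eq:scale}
\tau:=\log\tfrac T\theta,\qquad\Phi(\tau):=\big(\varphi(t,\theta\,\cdot),\theta\varphi_t(t,\theta\,\cdot)\big),\qquad\text{so that}\quad\|\Phi(\tau)\|=\theta^{1/2}\|\varphi[t]\|_{\mc E(\theta)} .
\end{equation}
By \eqref{eq:hat} and the inequalities of Cauchy--Schwarz and Minkowski, every $\mb u\in\mc H$ satisfies
\begin{equation}\label{eq:basic}
|u_1(\rho)|+|\rho u_1'(\rho)|+|\rho u_2(\rho)|\lesssim\sqrt\rho\,\|\mb u\|,\qquad\|u_1'\|_{L^2(0,1)}\lesssim\|\mb u\| .
\end{equation}

The transformation \eqref{eq:hat} turns the left--hand side of \eqref{eq:phi} into $\hat\varphi_{tt}-\hat\varphi_{rr}$, with $\hat\varphi(t,0)=0$. Extend $\hat u_1,\hat u_2$ to odd functions and let $\Xi:=\hat u_1'+\hat u_2$. This identifies $\mc H$ with $L^2(-1,1)$, and $\|\Xi\|_{L^2}^2=2\|\mb u\|^2$. By d'Alembert's formula, the free evolution $S_0(\tau)$ sends $\Xi(\rho)$ to $e^{-\tau}\Xi(1-e^{-\tau}+e^{-\tau}\rho)$. It is therefore strongly continuous, and
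\begin{equation}\label{eq:free}
\|S_0(\tau)\mb u\|\leq e^{-\tau/2}\|\mb u\| .
\end{equation}
The right--hand side of \eqref{eq:phi} corresponds to the maps
$$B\mb u:=\left(0,\frac{16u_1}{(1+\rho^2)^2}\right),\qquad\mb N(\mb u):=\left(0,-\frac{N(u_1,\rho)}{\rho^2}\right).$$
The first is bounded on $\mc H$, since
\begin{equation}\label{eq:B}
\|B\mb u\|^2\lesssim\int_0^1\left(\rho^2|u_1'|^2+|u_1|^2\right)d\rho\lesssim\|\mb u\|^2 ,
\end{equation}
and the second is locally Lipschitz by Lemma \ref{lem:N} below. We call $\psi$ a \emph{solution} in $\mc C_T$ if $\Phi$ belongs to $C([0,\infty),\mc H)$ and
$$\Phi(\tau)=S_0(\tau)\Phi(0)+\int_0^\tau S_0(\tau-s)\big[B\Phi(s)+\mb N(\Phi(s))\big]ds .$$
Without the term $\mb N$, Picard iteration gives a unique solution $S(\tau)\Phi(0)$, and $\|S(\tau)\|\leq e^{\|B\|\tau}$. By variation of constants, the full equation is equivalent to
\begin{equation}\label{eq:mild}
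\Phi(\tau)=S(\tau)\Phi(0)+\int_0^\tau S(\tau-s)\mb N(\Phi(s))\,ds .
\end{equation}
This is the notion of solution of \cite{Don}, where the variables $(\rho^2u_2,\hat u_1)$ are used in place of $(u_1,u_2)$.

For the rest of this section we take $T=1$ and drop $N$. The linear equation has the solution $-\frac12\partial_T\psi^T=r/(\theta^2+r^2)$. In other words, $S(\tau)\mb g=e^\tau\mb g$ for the gauge mode
$$\mb g(\rho):=\left(\frac{\rho}{1+\rho^2},\frac{2\rho}{(1+\rho^2)^2}\right).$$
Its coefficient in a general solution will turn out to be
\begin{equation}\label{eq:ell}
\ell(\mb u):=2u_1(1)+4\int_0^1\frac{\rho^3}{(1+\rho^2)^2}\left[(1+\rho^2)u_2(\rho)-2u_1(\rho)\right]d\rho .
\end{equation}
The functional $\ell$ is bounded on $\mc H$ by \eqref{eq:basic}, and $\ell(\mb g)=1$. The aim of this section is the following estimate.

\begin{theorem}[Linear stability]\label{thm:linear}
Let $R(\tau)\mb u:=S(\tau)\mb u-e^\tau\ell(\mb u)\mb g$ and $\mu(\tau):=(1+\tau)^{1/2}e^{-\tau/2}$. Then
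$$\|R(\tau)\mb u\|\lesssim\mu(\tau)\|\mb u\|$$
for all $\mb u\in\mc H$ and $\tau\geq0$.
\end{theorem}

Let $\mc D$ be the span of $\mb g$ and the pairs of odd polynomials. It is dense in $\mc H$ because polynomials $\Xi$ are dense in $L^2(-1,1)$. We fix $\mb u\in\mc D$ and let $\varphi$ be the linear solution with $\varphi[0]=\mb u$. The equation for $\varphi/r$ is the radial wave equation on $\mathbb R^5$ with a potential that is smooth for $t<1$, and the data are smooth on $\mathbb R^5$. Hence $\varphi/r$ is smooth on $\mc C_1$, which justifies the computations below.

\subsection{Removal of the gauge mode}

Define
$$\chi:=r\varphi,\qquad G:=\frac{r^2}{\theta^2+r^2},\qquad h:=\frac\chi G,\qquad w(t,r):=\frac1{G(t,r)}\int_0^r(G^2h_t)(t,r')\,dr' .$$
The functions $h$ and $w/r^3$ are smooth on $\mc C_1$. For the gauge mode we have $h=1$ and $w=0$.

\begin{lemma}\label{lem:moutard}
We have
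\begin{equation}\label{eq:conj}
(Gw)_r=G^2h_t,\qquad(Gw)_t=G^2h_r,
\end{equation}
and
\begin{equation}\label{eq:w}
w_{tt}-w_{rr}+\frac{Q}{r^2}w=0,\qquad Q:=6-8G\in[2,6].
\end{equation}
On the boundary $r=\theta$ of the cone, $h+2w=\ell(\mb u)$.
\end{lemma}

\begin{proof}
Both $\chi$ and $G$ solve
\begin{equation}\label{eq:chi}
\chi_{tt}-\chi_{rr}+\left(\frac2{r^2}-\frac{16\theta^2}{(\theta^2+r^2)^2}\right)\chi=0 .
\end{equation}
Hence $(G^2h_t)_t=(G^2h_r)_r$, and \eqref{eq:conj} follows. The identity $h_{rt}=h_{tr}$ now reads $(G^{-2}(Gw)_t)_t=(G^{-2}(Gw)_r)_r$. As $G^{-1}=1+\theta^2/r^2$, this is
$$w_{tt}-w_{rr}=wG\,(\partial_t^2-\partial_r^2)G^{-1}=wG\left(\frac2{r^2}-\frac{6\theta^2}{r^4}\right)=-\frac Q{r^2}w .$$
Finally, $(\partial_t-\partial_r)(Gw)=-G^2(\partial_t-\partial_r)h$ by \eqref{eq:conj}. The field $\partial_t-\partial_r$ is tangent to the line $r=\theta$, on which $G=\frac12$. So $h+2w$ is constant on this line, and its value at $(t,r)=(0,1)$ is \eqref{eq:ell}.
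\end{proof}

\subsection{A multiplier estimate}

We pass to null coordinates $\xi:=\theta-r$, $\eta:=\theta+r$ and their self--similar version
$$\sigma:=-\log\eta,\qquad y:=\xi/\eta\in[0,1],\qquad z:=1-y .$$
The boundary of the cone is $y=0$ and the axis is $y=1$. Eq.~\eqref{eq:w} reads $w_{\xi\eta}+Qw/(\eta-\xi)^2=0$. Write $w=\eta^{3/2}W(\sigma,y)$ and let a prime denote $\partial_y$. Then $w_\xi=\eta^{1/2}W'$, and
\begin{equation}\label{eq:W}
\partial_\sigma W'=\frac12W'-yW''+\frac{Q}{z^2}W,\qquad Q=2+\frac{8y}{1+y^2}.
\end{equation}
Let $j=\frac12(1+\sqrt{41})$, so that $j(j-1)=10$ and $3.7<j<3.8$, and set
$$Z:=\frac Wz,\qquad Y:=W'+jZ,\qquad X:=(zY)'=zW''+(j-1)W' .$$
These functions are smooth up to $y=0$ and $y=1$. The reason for this choice is that $Q=2+8y+O(y^3)$, and with $2+8y$ in place of $Q$, Eq.~\eqref{eq:W} has the exact solution $e^{(1/2-2/j)\sigma}z^j$. It corresponds to $\lambda=-2/j\approx-0.5403$, close to the numerical value of $s_0$. The quantities $X$ and $Y$ vanish on this model of the slowest mode.

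\begin{lemma}\label{lem:key}
Let $m:=\frac13+2y$ and $J:=z\left[yX^2-(Q+j-1)Y^2+mZ^2\right]$. Then
\begin{align}
\partial_\sigma(zX^2)+J'&\leq-\tfrac1{10}(Y^2+Z^2)&&\text{for }0\leq y\leq1,\label{eq:bulk}\\
\tfrac12\partial_\sigma(W'^2)+J&\leq0&&\text{for }y=0.\label{eq:bdry}
\end{align}
\end{lemma}

\begin{proof}
Put
$$q:=10-Q-zQ'=\frac{8y^2(3-2y+y^2)}{(1+y^2)^2}.$$
Then $0\leq q\leq6y$, because
$$3(1+y^2)^2-4y(3-2y+y^2)=3(1-2y)^2+2y^2z^2+y^4 .$$
We apply $z(z\partial_y+j-1)$ to \eqref{eq:W} and then substitute $zW''=X-(j-1)W'$ and $W'=Y-jZ$:
\begin{align*}
z\,\partial_\sigma X&=\tfrac z2X-yzX'-zW''+QW'+\big(zQ'+(j+1)Q\big)Z\\
&=\left(\tfrac z2-1\right)X-yzX'+(Q+j-1)Y-qZ .
\end{align*}
Since $zY'=X+Y$ and $zZ'=Y-(j-1)Z$, the three terms of $J$ have the derivatives
\begin{align*}
(yzX^2)'&=2yzXX'+(z-y)X^2,\\
\big(z(Q+j-1)Y^2\big)'&=2(Q+j-1)XY+(j+9-q)Y^2,\\
(zmZ^2)'&=2mYZ-\big((2j-1)m-2z\big)Z^2 .
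\end{align*}
Multiplying the equation for $X$ by $2X$ and adding $J'$, we obtain
$$\partial_\sigma(zX^2)+J'=-3yX^2-(j+9-q)Y^2-\big((2j-1)m-2z\big)Z^2-2qXZ+2mYZ .$$
Here $j+9-q\geq6.7$ and $(2j-1)m-2z\geq\frac2{15}+14y$, while
$$2q|XZ|\leq3yX^2+12yZ^2,\qquad2m|YZ|\leq6Y^2+\tfrac16m^2Z^2\leq6Y^2+\left(\tfrac1{54}+y\right)Z^2 .$$
As $\frac2{15}-\frac1{54}>\frac1{10}$, this proves \eqref{eq:bulk}.

At $y=0$ we have $J=-(j+1)Y^2+\frac13Z^2$, and \eqref{eq:W} gives
$$\tfrac12\partial_\sigma(W'^2)=\tfrac12W'(W'+4Z)=\tfrac12(Y-jZ)\big(Y+(4-j)Z\big).$$
Using $j^2=j+10$, we find
$$\tfrac12\partial_\sigma(W'^2)+J=-\left(j+\tfrac12\right)Y^2-(j-2)YZ-\left(\tfrac{3j}2-\tfrac{16}3\right)Z^2\leq-4.2\,Y^2+1.8\,|YZ|-0.2\,Z^2 .$$
The last expression is nonpositive because $0.9^2<4.2\cdot0.2$.
\end{proof}

\begin{lemma}\label{lem:spacetime}
We have $\displaystyle\int_0^\infty\!\!\int_0^1(Y^2+Z^2)\,dy\,d\sigma\lesssim\|\mb u\|^2$.
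\end{lemma}

\begin{proof}
The initial line $t=0$ is the graph $\sigma=\log\frac{1+y}2\leq0$. We integrate \eqref{eq:bulk} over the region between this graph and a line $\sigma=\sigma_1>0$. The flux $J$ vanishes at $y=1$, and at $y=0$ we use \eqref{eq:bdry}. Dropping the nonnegative terms at $\sigma=\sigma_1$ leaves
\begin{equation}\label{eq:div}
\frac1{10}\int_0^{\sigma_1}\!\!\int_0^1(Y^2+Z^2)\,dy\,d\sigma\leq\int_0^1\left(zX^2-\frac J{1+y}\right)\Big|_{t=0}dy+\frac12W'^2\Big|_{t=0,\,y=0}.
\end{equation}

It remains to bound the right--hand side when $\|\mb u\|=1$. All of the following estimates are at $t=0$. By \eqref{eq:basic} we have $|\chi|\lesssim r$ and $|\chi_t|+|\chi_r|\lesssim1$. Hence $G^2h_t=G\chi_t-G_t\chi=O(r^2)$ and $|w|\lesssim r$. From $\chi_{rr}=\hat u_1'-u_1'$, $\chi_{tr}=\hat u_2-u_2$ and \eqref{eq:chi} we get $r|\chi_{\xi\xi}|\lesssim1+|\hat u_1'|+|\hat u_2|$. Since $\partial_\xi=-\frac12(\partial_t+\partial_r)$, Eq.~\eqref{eq:conj} gives
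$$w_\xi=\chi_\xi-\frac{G_\xi}G(\chi+w)$$
throughout $\mc C_1$. At $t=0$ the coefficient $G_\xi/G$ is $O(r^{-1})$ and its $\xi$--derivative is $O(r^{-2})$. Therefore
$$|w_\xi|\lesssim1,\qquad r|w_{\xi\xi}|\lesssim1+|\hat u_1'|+|\hat u_2| .$$
On the initial line $\eta\simeq1$, $z\simeq r$ and $|dy/dr|\simeq1$. Thus $W'$, $Y$ and $Z$ are $O(1)$ and $\int_0^1X^2dy\lesssim1$, so the right--hand side of \eqref{eq:div} is $O(1)$.
\end{proof}

\subsection{Decay of the linearized evolution}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We have $R(\tau)\mb u=S(\tau)(\mb u-\ell(\mb u)\mb g)$ and $\ell(\mb g)=1$. By density we may therefore assume that $\mb u\in\mc D$ and $\ell(\mb u)=0$. Let $\Phi(\tau):=S(\tau)\mb u$ and
$$E(t):=\int_0^\theta\left(w_t^2+w_r^2+\frac Q{r^2}w^2\right)dr .$$
Since $G_t\geq0$, Eq.~\eqref{eq:w} implies
$$\partial_t\left(w_t^2+w_r^2+\frac Q{r^2}w^2\right)-\partial_r(2w_tw_r)=-\frac{8G_t}{r^2}w^2\leq0 .$$
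Fix $t\geq\frac12$ and integrate over the triangle with vertices $(2t-1,0)$, $(t,0)$ and $(t,\theta)$. Its null side is $\eta=2\theta$, that is, $\sigma=\tau-\log2$. Hence
\begin{equation}\label{eq:E}
E(t)\leq\int_{\eta=2\theta}\left(4w_\xi^2+\frac Q{r^2}w^2\right)dr=8\theta^2\int_0^1\left(W'^2+QZ^2\right)\Big|_{\sigma=\tau-\log2}\,dy .
\end{equation}

Next we show that $E$ controls the potential term. By Lemma \ref{lem:moutard} and $0\leq G_t/G\leq1/r$,
$$\frac{r^2}{2\theta^2}|h_r|\leq G|h_r|\leq|w_t|+\frac{|w|}r,\qquad h(t,\theta)^2=4w(t,\theta)^2\leq4\theta E(t).$$
Integrating $(r^3h^2)_r\geq2r^2h^2-r^4h_r^2$ gives $2\int_0^\theta r^2h^2dr\leq\theta^3h(t,\theta)^2+\int_0^\theta r^4h_r^2dr$. With \eqref{eq:B} and $\varphi=rh/(\theta^2+r^2)$, we conclude that
$$\|B\Phi(\tau)\|^2\lesssim\frac1\theta\int_0^\theta(r^2\varphi_r^2+\varphi^2)\,dr\lesssim\frac1{\theta^5}\int_0^\theta(r^4h_r^2+r^2h^2)\,dr\lesssim\frac{E(t)}\theta .$$
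Recall that $\theta=e^{-\tau}$ and $W'=Y-jZ$. Using \eqref{eq:E} and Lemma \ref{lem:spacetime} for $\tau\geq\log2$, and $\|S(\tau)\|\lesssim1$ for $\tau\leq\log2$, we obtain
$$\int_0^\infty e^\tau\|B\Phi(\tau)\|^2d\tau\lesssim\|\mb u\|^2 .$$
Duhamel's formula, \eqref{eq:free} and the Cauchy--Schwarz inequality now yield
\[e^{\tau/2}\|\Phi(\tau)\|\leq\|\mb u\|+\int_0^\tau e^{s/2}\|B\Phi(s)\|\,ds\lesssim(1+\sqrt\tau)\|\mb u\| .\qedhere\]
\end{proof}

The following consequence is not needed for Theorem \ref{thm:main}.

\begin{corollary}[Mode stability]\label{cor:mode}
Every eigenvalue $\lambda\neq1$ satisfies $\Re\lambda\leq-\frac12$.
\end{corollary}

\begin{proof}
A smooth mode vanishes at $r=0$, as one sees by multiplying the linearized equation by $r^2$. Its data $\mb u\neq0$ thus lie in the complexification of $\mc H$, and $S(\tau)\mb u=e^{\lambda\tau}\mb u$. If $\Re\lambda>-\frac12$, Theorem \ref{thm:linear} shows that $e^{(1-\lambda)\tau}\ell(\mb u)\mb g\to\mb u$ as $\tau\to\infty$. This is possible only for $\lambda=1$.
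\end{proof}

\section{The nonlinear perturbation theory}\label{sec:nl}

\subsection{Estimates for the nonlinearity}

\begin{lemma}\label{lem:N}
The map $\mb N$ sends $\mc H$ to $\mc H$, $\mb N(\mb0)=\mb0$, and for $\|\mb u\|,\|\mb v\|\leq M$ we have
$$\|\mb N(\mb u)-\mb N(\mb v)\|\lesssim M(1+M)\|\mb u-\mb v\| .$$
\end{lemma}

\begin{proof}
The functions $N$, $N_x$ and $N_\rho$ vanish at $x=0$, and
$$N_{xx}=-4\sin(2f_0+2x)=O(\rho+|x|),\qquad N_{x\rho}=-4f_0'\big[\sin(2f_0+2x)-\sin(2f_0)\big]=O(|x|).$$
Let $d:=\|\mb u-\mb v\|$. By \eqref{eq:basic} and the mean value theorem,
\begin{gather*}
|N_x(u_1,\rho)-N_x(v_1,\rho)|\lesssim(1+M)\rho\,d,\qquad|N_x(v_1,\rho)|\lesssim M(1+M)\rho,\\
|N_\rho(u_1,\rho)-N_\rho(v_1,\rho)|\lesssim M\rho\,d .
\end{gather*}
The function $n(\rho):=N(u_1(\rho),\rho)-N(v_1(\rho),\rho)$ vanishes at $0$, and \eqref{eq:hat} transforms $n/\rho^2$ into $n'/\rho$. By the chain rule,
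$$|n'|/\rho\lesssim(1+M)\,d\,|u_1'|+M(1+M)|u_1'-v_1'|+Md .$$
Taking the $L^2$ norm and using \eqref{eq:basic} proves the estimate. The case $\mb v=\mb0$ shows that $\mb N(\mb u)\in\mc H$.
\end{proof}

\subsection{Global existence for corrected data}

\begin{lemma}\label{lem:fix}
There are $\kappa>0$ and a continuous real function $c(\mb u)=\ell(\mb u)+O(\|\mb u\|^2)$ on the ball $\|\mb u\|\leq\kappa^2$ in $\mc H$ such that Eq.~\eqref{eq:mild} has a solution $\Phi_{\mb u}\in C([0,\infty),\mc H)$ with
$$\Phi_{\mb u}(0)=\mb u-c(\mb u)\mb g,\qquad\|\Phi_{\mb u}(\tau)\|\lesssim\mu(\tau)\|\mb u\| .$$
\end{lemma}

\begin{proof}
Let $\mc X$ be the Banach space of all $\Phi\in C([0,\infty),\mc H)$ for which $\|\Phi\|_{\mc X}:=\sup_\tau\|\Phi(\tau)\|/\mu(\tau)$ is finite. Define
$$\mb K(\Phi,\mb u)(\tau):=R(\tau)\mb u+\int_0^\tau R(\tau-s)\mb N(\Phi(s))\,ds-\int_\tau^\infty e^{\tau-s}\ell\big(\mb N(\Phi(s))\big)\,ds\;\mb g .$$
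The weight $\mu$ is decreasing with $\mu(0)=1$, and
$$\int_0^\tau\mu(\tau-s)\mu(s)^2ds\leq\mu(\tau)\int_0^\infty(1+s)e^{-s/2}ds\lesssim\mu(\tau),\qquad\int_\tau^\infty e^{\tau-s}\mu(s)^2ds\leq\mu(\tau).$$
By Theorem \ref{thm:linear} and Lemma \ref{lem:N} there is therefore an absolute constant $C_0\geq1$ such that
$$\|\mb K(\Phi,\mb u)-\mb K(\Psi,\mb v)\|_{\mc X}\leq C_0\|\mb u-\mb v\|+C_0\kappa\|\Phi-\Psi\|_{\mc X}$$
whenever $\|\Phi\|_{\mc X},\|\Psi\|_{\mc X}\leq\kappa\leq1$. Also $\mb K(\mb0,\mb0)=\mb0$. Take $\kappa:=1/(2C_0)$. For $\|\mb u\|\leq\kappa^2$, the map $\mb K(\cdot,\mb u)$ is a contraction of the closed ball of radius $\kappa$ in $\mc X$. Its fixed point satisfies $\|\Phi_{\mb u}-\Phi_{\mb v}\|_{\mc X}\leq2C_0\|\mb u-\mb v\|$ and $\Phi_{\mb0}=\mb0$. Hence
$$c(\mb u):=\ell(\mb u)+\int_0^\infty e^{-s}\ell\big(\mb N(\Phi_{\mb u}(s))\big)\,ds$$
is continuous and equals $\ell(\mb u)+O(\|\mb u\|^2)$. By the definition of $R$ and $S(\tau)\mb g=e^\tau\mb g$, the fixed point equation is exactly \eqref{eq:mild} with initial value $\mb u-c(\mb u)\mb g$.
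\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $T\in[\frac12,\frac32]$, the initial condition $\psi[0]=(f,g)$ means that $\Phi(0)$ equals
$$\mb U(T):=\big(f(T\rho)-f_0(\rho),\;Tg(T\rho)-\rho f_0'(\rho)\big).$$
Dilations act continuously on $L^2$, so $T\mapsto\mb U(T)\in\mc H$ is continuous. If $(f,g)$ is replaced by $\psi^1[0]=(f_0,rf_0')$, then $\mb U(T)$ changes by $O(\delta)$ in $\mc H$ and becomes a smooth curve. This curve vanishes at $T=1$, where its derivative is $(\rho f_0',2\rho f_0'+\rho^2f_0'')=2\mb g$. Thus
$$\mb U(T)=2(T-1)\mb g+O\big(\delta+(T-1)^2\big).$$
For small $\delta$ and $|T-1|$, Lemma \ref{lem:fix} applies to $\mb U(T)$, and $\ell(\mb g)=1$ gives
$$|c(\mb U(T))-2(T-1)|\leq C_1\big(\delta+(T-1)^2\big)$$
with an absolute constant $C_1>0$. If $\delta_0$ is small enough, the continuous function $c(\mb U(T))$ is therefore negative at $T=1-C_1\delta$ and positive at $T=1+C_1\delta$. Choose a zero $T$ between these values.

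Then $\Phi:=\Phi_{\mb U(T)}$ solves \eqref{eq:mild} with $\Phi(0)=\mb U(T)$, so it defines a solution $\psi$ in $\mc C_T$ with data $(f,g)$. Since $\|\mb U(T)\|\lesssim\delta$ and $T-t=Te^{-\tau}$, Eq.~\eqref{eq:scale} yields
$$\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}=(T-t)^{-1/2}\|\Phi(\tau)\|\lesssim\delta\,(1+\tau)^{1/2},$$
which is \eqref{eq:result}.

Finally, let $\Psi\in C([0,\infty),\mc H)$ be any solution of \eqref{eq:mild} with the same initial value. On each interval $[0,\tau_0]$ both solutions are bounded, so Lemma \ref{lem:N} gives a constant $A$ with
$$\|\Phi(\tau)-\Psi(\tau)\|\leq A\int_0^\tau\|\Phi(s)-\Psi(s)\|\,ds,\qquad0\leq\tau\leq\tau_0 .$$
By Gronwall's inequality, $\Psi=\Phi$. \qed

\begin{thebibliography}{99}

\bibitem{Biz}
P.~Bizo\'n. An unusual eigenvalue problem. {\em Acta Phys. Polon. B}, 36:5--15, 2005.

\bibitem{BCT}
P.~Bizo\'n, T.~Chmaj, and Z.~Tabor. Dispersion and collapse of wave maps. {\em Nonlinearity}, 13:1411--1423, 2000.

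\bibitem{CDG}
O.~Costin, R.~Donninger, and I.~Glogi\'c. Mode stability of self-similar wave maps in higher dimensions. {\em Comm. Math. Phys.}, 351:959--972, 2017.

\bibitem{CDX}
O.~Costin, R.~Donninger, and X.~Xia. A proof for the mode stability of a self-similar wave map. {\em Nonlinearity}, 29:2451--2473, 2016.

\bibitem{DR}
M.~Dafermos and I.~Rodnianski. Lectures on black holes and linear waves. arXiv:0811.0354.

\bibitem{Don}
R.~Donninger. On stable self-similar blowup for equivariant wave maps. {\em Comm. Pure Appl. Math.}, 64:1095--1147, 2011.

\bibitem{Survey}
R.~Donninger. Spectral theory and self-similar blowup in wave equations. arXiv:2310.12016.

\bibitem{DA}
R.~Donninger and P.~C. Aichelburg. Spectral properties and linear stability of self-similar wave maps. {\em J. Hyperbolic Differ. Equ.}, 6:359--370, 2009.

\bibitem{DM}
R.~Donninger and F.~Moscatelli. Blowup stability of wave maps without symmetry. arXiv:2601.19516.

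\bibitem{DO}
R.~Donninger and M.~Ostermann. On stable self-similar blowup for corotational wave maps and equivariant Yang--Mills connections. arXiv:2409.14733.

\bibitem{DS}
R.~Donninger and B.~Sch\"orkhuber. Stable self-similar blow up for energy subcritical wave equations. {\em Dyn. Partial Differ. Equ.}, 9:63--87, 2012.

\bibitem{DSA}
R.~Donninger, B.~Sch\"orkhuber, and P.~C. Aichelburg. On stable self-similar blow up for equivariant wave maps: the linearized problem. {\em Ann. Henri Poincar\'e}, 13:103--144, 2012.

\bibitem{DW}
R.~Donninger and D.~Wallauch. Optimal blowup stability for three-dimensional wave maps. arXiv:2212.08374.

\bibitem{Glo}
I.~Glogi\'c. Globally stable blowup profile for supercritical wave maps in all dimensions. arXiv:2207.06952.

\bibitem{Kim}
K.~Kim. Sharp universal rate for stable blow-up of corotational wave maps. arXiv:2202.11150.

\bibitem{KMM}
M.~Kowalczyk, Y.~Martel, and C.~Mu\~noz. Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes. {\em J. Eur. Math. Soc.}, 24:2133--2167, 2022.

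\bibitem{Mou}
Th.~Moutard. Sur la construction des \'equations de la forme $\frac1z\frac{d^2z}{dx\,dy}=\lambda(x,y)$ qui admettent une int\'egrale g\'en\'erale explicite. {\em J. \'Ecole Polytechnique}, 45:1--11, 1878.

\bibitem{RS}
I.~Rodnianski and J.~Sterbenz. On the formation of singularities in the critical $O(3)$ $\sigma$-model. {\em Ann. of Math.}, 172:187--242, 2010.

\bibitem{Sha}
J.~Shatah. Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model. {\em Comm. Pure Appl. Math.}, 41:459--469, 1988.

\bibitem{Sin}
J.~Singh. High regularity waves on self-similar naked singularity interiors: decay and the role of blue-shift. arXiv:2402.00062.

\bibitem{TS}
N.~Turok and D.~Spergel. Global texture and the microwave background. {\em Phys. Rev. Lett.}, 64:2736--2739, 1990.

\end{thebibliography}

\end{document}
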